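\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exm}[equation]{Example}

\newcommand{\CT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\hS}{\widehat{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Cosupp}{Cosupp}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator*{\hocolim}{hocolim}

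\title[Cosupports of idempotent objects]
{Idempotent objects, cosupports and maps between monochromatic layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each point $x$ in the spectrum of a suitable tensor triangulated category has an idempotent object $g_x$. Its cosupport is contained in the set of generalizations of $x$, and Barthel, Castellana, Heard and Sanders asked when the two sets are equal. For $E(n)$-local spectra, equality was known for $n\le 2$. Using the filtered chromatic splitting theorem, we prove it for every $n$ and every prime $p>n+1$. More precisely, for $i<j\le n$, the top nonzero rational homotopy group of $F(M_iS,M_jS)$ is in degree $1-2(j-i)$. It follows that at these primes the Gross--Hopkins dual of the sphere has the Bousfield class of $E(n)$. We also prove equality whenever the graded endomorphism ring of the unit is noetherian and determines the spectrum, give a necessary and sufficient condition under a countability hypothesis, and show that equality can fail in a stratified category.
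\end{abstract}

\maketitle

\section{Introduction and notation}

Let $\CT$ be a rigidly-compactly generated tensor triangulated category. Familiar examples are the derived category of a commutative ring, the stable category of all modules over a finite group scheme, and the category of $E(n)$-local spectra. Under a mild condition on the spectrum $\Spc(\CT^c)$ of the compact objects, Balmer and Favi \cite{BF} attach to each point $x$ an idempotent object $g_x$. An object $X$ then has a support and a cosupport, consisting of the points $y$ at which $g_y\otimes X$, respectively the internal Hom $[g_y,X]$, is not zero \cite{BIK2,BCHS}.

The support of $g_x$ is the single point $x$. Its cosupport is harder to find, since it records the existence of maps between different layers of the category. It lies in the set $\gen(x)$ of points whose closure contains $x$ \cite[Lemma 4.26]{BCHS}. Barthel, Castellana, Heard and Sanders \cite[Question 21.3]{BCHS} ask for which categories we have
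\begin{equation}\label{eq:main}
\Cosupp(g_x)=\gen(x).
\end{equation}
They show that this holds when the spectrum is a chain of two points. Zhu \cite{Zhu} recently proved it for noetherian schemes, for finite group schemes, and for the points of height at most two in the $E(n)$-local category. He notes that the case of a noetherian ring also follows from \cite{HNS}. His chromatic argument uses the splitting of $L_1L_{K(2)}S$. It does not continue in that form, because the corresponding splitting is false at height three \cite{OA2}.

Our main result is that \eqref{eq:main} holds at every point of the $E(n)$-local category, for all $n$, provided that $p>n+1$. The idempotents here are the monochromatic layers $M_jS$ of the sphere. In Theorem \ref{thm:layers} we show that for $i<j$ there is a map of infinite order
\[
M_iS\longrightarrow \Sigma^{2(j-i)-1}M_jS,
\]
and that there is none with a smaller suspension. The essential input is the filtered form of the splitting conjecture, proved in the preprint \cite{OA1}. We need no information about the attaching maps in that filtration, because the classes that we follow lie in a degree where they cannot be cancelled. We do not settle the remaining points, those of height $j\ge3$ with $p\le j+1$.

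Before that we prove two general results. Under a countability hypothesis, an object has the same cosupport as its double dual, and \eqref{eq:main} holds if and only if the dual of $g_x$ has support $\gen(x)$. This converts the main result into a calculation of the Bousfield class of the Gross--Hopkins dual of the sphere. Next, \eqref{eq:main} holds whenever the graded endomorphism ring of the unit is noetherian and its homogeneous prime spectrum is $\Spc(\CT^c)$. The algebraic cases in \cite{Zhu} rest on local duality theorems for the categories in question, and no such theorem is required here. In the last section we give a lower bound for the cosupport, show that it is attained, and show that \eqref{eq:main} is false for derived Mackey functors.

For tensor triangular geometry we refer to \cite{Bal,BF,BCHS}, and for chromatic homotopy theory to \cite{HS}.

\section{Background}

The unit of $\CT$ is $\one$, and the dual of a compact object $c$ is $c^\vee$. We write $\pi_mX=\Hom(\Sigma^m\one,X)$. Each compact object $c$ has a closed support $\supp(c)\subseteq\Spc(\CT^c)$, and a union of such sets is called a Thomason subset. For a Thomason subset $V$ there is a triangle
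\[
e_V\longrightarrow\one\longrightarrow f_V\longrightarrow\Sigma e_V
\]
of idempotent objects. It is characterized by two properties: $e_V$ lies in the localizing subcategory generated by the compact objects supported in $V$, and $f_V$ receives no nonzero map from these objects. If $V=\supp(c)$, then $e_V$ and $c$ generate the same localizing tensor ideal.

We always assume that the spectrum is weakly noetherian. That is, for every point $y$ there are a compact object $c$ and a Thomason subset $W$ with $\{y\}=\supp(c)\setminus W$. Then $g_y=e_{\supp(c)}\otimes f_W$ is independent of the choices, and
\[
\Supp(X)=\{y\mid g_y\otimes X\ne0\},\qquad
\Cosupp(X)=\{y\mid [g_y,X]\ne0\}.
\]
On compact objects, $\Supp$ agrees with $\supp$.

\begin{lemma}\label{lem:test}
Suppose that $\{y\}=\supp(c)\setminus W$. Then $y\in\Supp(X)$ if and only if $f_W\otimes c\otimes X\ne0$, and $y\in\Cosupp(X)$ if and only if $[f_W,c^\vee\otimes X]\ne0$.
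\end{lemma}

\begin{proof}
The objects $Z$ with $Z\otimes X=0$ form a localizing tensor ideal, as do those with $[Z,X]=0$. The objects $g_y$ and $f_W\otimes c$ generate the same such ideal, and $[f_W\otimes c,X]\cong[f_W,c^\vee\otimes X]$.
\end{proof}

\section{Cosupport and duality}

By Brown representability, every object $X$ has a dual $X^*$, defined by a natural isomorphism
\[
\Hom(Z,X^*)\cong\Hom_{\bZ}(\pi_0(Z\otimes X),\bR/\bZ).
\]
We have $[Z,X^*]\cong(Z\otimes X)^*$, and $X^*=0$ only if $X=0$. This gives the known formula $\Cosupp(X^*)=\Supp(X)$; see \cite{BCHS}. For countable objects, support and cosupport can be exchanged in this formula. The compactness of $\bR/\bZ$ is used in the proof.

\begin{thm}\label{thm:dual}
Suppose that $\CT^c$ has countably many isomorphism classes of objects and countable groups of morphisms. Let $X$ be an object such that $\Hom(d,X)$ is countable for every compact $d$. Then
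\[
\Cosupp(X)=\Supp(X^*)=\Cosupp(X^{**}).
\]
In particular, \eqref{eq:main} holds at $x$ if and only if $\Supp(g_x^*)=\gen(x)$.
\end{thm}

\begin{proof}
First, any $f_W$ is the homotopy colimit of a sequence $\one=f_0\to f_1\to\cdots$ of compact objects. Indeed, let $f_{m+1}$ be the cone of a single map into $f_m$ from a compact object supported in $W$. There are only countably many such maps into each $f_m$, so we may arrange that every one of them is killed at some later stage. The homotopy colimit then has the two properties that characterize $f_W$. It follows that $\Hom(d,f_V\otimes f_W)$ is countable for all Thomason $V,W$ and compact $d$. Hence $g_x$ satisfies the hypothesis on $X$.

Only the first equality remains to be proved. Let $\{y\}=\supp(c)\setminus W$ and $Y=c^\vee\otimes X$, so that $Y^*\cong c\otimes X^*$. By Lemma \ref{lem:test}, we must show that $[f_W,Y]=0$ if and only if $f_W\otimes Y^*=0$. For each compact $d$, consider the tower of countable groups
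\[
A_m=\Hom(d\otimes f_m,Y).
\]
We claim that both conditions say that all of these towers are pro-zero. This means that for each $m$ the map $A_l\to A_m$ is zero for some $l\ge m$.

By the Milnor sequence, $[f_W,Y]=0$ if and only if $\lim A_m=0$ and $\lim^1A_m=0$ for every $d$. A tower of countable groups with vanishing $\lim^1$ satisfies the Mittag-Leffler condition \cite{Gray}. Its limit then maps onto the stable images, so it is pro-zero if the limit vanishes. Conversely, both groups vanish for a pro-zero tower.

The Pontryagin dual of the discrete group $A_m$ is the compact group
\[
\widehat{A}_m\cong\Hom(d^\vee,f_m\otimes Y^*).
\]
So $f_W\otimes Y^*=0$ if and only if the direct limit of the $\widehat{A}_m$ is zero for every $d$. This is certainly the case if the towers are pro-zero. Conversely, suppose that the direct limit is zero. Then $\widehat{A}_m$ is the increasing union of the kernels of the maps $\widehat{A}_m\to\widehat{A}_l$, which are closed subgroups. By Baire's theorem they are open for large $l$, and by compactness one of them is all of $\widehat{A}_m$. For that $l$ the map $A_l\to A_m$ is zero.
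\end{proof}

\section{Noetherian endomorphism rings}

In this section we assume that the graded ring $\pi_*\one$ is noetherian, and that the comparison map of \cite{Bal} from $\Spc(\CT^c)$ to its homogeneous prime spectrum is a homeomorphism. Let $R$ be the even part of $\pi_*\one$. It is a commutative noetherian ring with the same homogeneous spectrum, and $\pi_*\one$ is a finitely generated $R$-module. Under these identifications, $\gen(\fp)$ is the set of homogeneous primes $\fq\subseteq\fp$.

We recall the form of the idempotents \cite{HPS,BIK1}. A subscript $(\fq)$ denotes localization at the homogeneous elements outside $\fq$. Let $\one_{(\fq)}=f_W$, where $W$ is the complement of $\gen(\fq)$. Then $\pi_*(\one_{(\fq)}\otimes X)=(\pi_*X)_{(\fq)}$. If $a_1,\dots,a_r$ are homogeneous generators of $\fp$, then $g_\fp$ is the tensor product of $\one_{(\fp)}$ with the fibers of the maps $\one\to\one[a_l^{-1}]$. Filtering this product gives a finite spectral sequence of $R$-modules
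\begin{equation}\label{eq:ss}
H^t_\fp\bigl((\pi_*X)_{(\fp)}\bigr)\ \Longrightarrow\ \pi_*(g_\fp\otimes X),
\end{equation}
whose differentials increase $t$.

Fix $\fq\subseteq\fp$, and let $K$ be the tensor product of the cones on a finite set of homogeneous generators of $\fq$. Its support is the closure of $\fq$, and $K^\vee$ is a shift of $K$. The module $\pi_*K$ is finitely generated and is annihilated by a power of $\fq$. Its localization at $\fq$ is not zero, by Nakayama's lemma.

\begin{lemma}\label{lem:artin}
The module $N=\pi_*(g_\fp\otimes K)$ has the descending chain condition on graded $R_{(\fp)}$-submodules. It is not annihilated by any element $s\notin\fq$.
\end{lemma}

\begin{proof}
Let $A$ be the ordinary, ungraded localization of $R$ at $\fp$. Put $M=A\otimes_R\pi_*K$ and $e=\dim A/\fq A=\dim M$. The functor $A\otimes_R-$ is exact. It kills no nonzero graded $R_{(\fp)}$-module, because the annihilator of a nonzero homogeneous element lies in $\fp$. Applied to \eqref{eq:ss}, it gives a spectral sequence from the modules $H^t_{\fp A}(M)$ to $A\otimes_RN$. These modules are artinian, which proves the first statement.

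They vanish for $t>e$. The Matlis dual of $H^t_{\fp A}(M)$ is a finitely generated module over the completion $\widehat A$. It has dimension at most $t$, and it has dimension exactly $e$ when $t=e$ (see \cite[Section 3.5]{BH} and \cite[Theorem 7.3.2]{BS}). No differential leaves the term $t=e$, and those that enter it come from terms whose duals have dimension less than $e$. Hence the part of this term that survives has a dual of dimension $e$. If $s\notin\fq$ annihilated $N$, then this dual would be supported on the spectrum of $\widehat A/(\fq,s)$. That set is empty or has dimension less than $e$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:realize}
Suppose that $Y$ is an object such that $N=\pi_*Y$ is an $R_{(\fp)}$-module with the descending chain condition on graded submodules. If no homogeneous element outside $\fq$ annihilates $N$, then $[\one_{(\fq)},Y]\ne0$.
\end{lemma}

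\begin{proof}
Let $Z=\one_{(\fq)}$. The module $\pi_*Z$ is a direct limit of shifts of $\pi_*\one$, along multiplications by homogeneous elements outside $\fq$. So in each degree, $\Ext^t_{\pi_*\one}(\pi_*Z,N)$ is the derived limit $\lim^t$ of an inverse system of homogeneous components of $N$. These components are artinian over the degree zero part of $R_{(\fp)}$. The higher derived limits of a directed inverse system of artinian modules vanish \cite[Section 7]{Jen}. Thus
\begin{equation}\label{eq:ext}
\Ext^t_{\pi_*\one}(\pi_*Z,N)=0\qquad\text{for }t>0.
\end{equation}
Choose $N'$ minimal among the submodules $sN$, for $s$ homogeneous and not in $\fq$. Then $N'\ne0$, and $sN'=N'$ for all such $s$. The inverse system for $N'$ therefore has surjective maps, with artinian kernels, and its limit maps onto $N'$. After shifting $Y$, we obtain a nonzero homomorphism $\varphi:\pi_*Z\to N$ of degree zero.

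Now we realize $\varphi$ by the usual obstruction theory. Starting with $Z^0=Z$, choose triangles $P_t\to Z^t\to Z^{t+1}$ in which $P_t$ is a sum of shifts of $\one$ and $\pi_*P_t\to\pi_*Z^t$ is onto. The modules $\pi_*\Sigma^{-t}P_t$ form a free resolution of $\pi_*Z$. Let $Z_t$ be the fiber of $Z\to Z^{t+1}$. Then $Z_0=P_0$, and there are triangles $Z_{t-1}\to Z_t\to P_t$.

The homomorphism $\varphi$ defines a nonzero map $Z_0\to Y$ that extends to $Z_1$. For $t\ge2$, the obstruction to extending a map from $Z_{t-1}$ to $Z_t$ is a $t$-cocycle on the resolution, with values in $N$. It is a coboundary by \eqref{eq:ext}. So it can be removed by adding a map that factors through $P_{t-1}$, and this does not alter the restriction to $Z_{t-2}$. In the limit we get a nonzero map to $Y$ from $Z'=\hocolim Z_t$.

The maps $Z^t\to Z^{t+1}$ are zero on $\pi_*$, so $\pi_*Z'\cong\pi_*Z$. For homogeneous $s\notin\fq$, the cone of $s$ on $Z'$ has no homotopy and lies in the localizing subcategory generated by $\one$. Hence it is zero. It follows that $Z'\cong Z'\otimes Z$, and our map is adjoint to a nonzero map $Z'\to[Z,Y]$.
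\end{proof}

\begin{thm}\label{thm:noeth}
Suppose that $\pi_*\one$ is noetherian and that the comparison map is a homeomorphism. Then $\Cosupp(g_\fp)=\gen(\fp)$ for every point $\fp$.
\end{thm}

\begin{proof}
For $\fq\subseteq\fp$, the last two lemmas show that $[\one_{(\fq)},K^\vee\otimes g_\fp]\ne0$. By Lemma \ref{lem:test}, $\fq\in\Cosupp(g_\fp)$.
\end{proof}

\begin{rem}
The conclusion passes to every localization $f_W\otimes\CT$, since the idempotents at the points outside $W$, and the internal Homs between them, are unchanged. Applied to the homotopy category of injective modules over a finite group scheme, this recovers the case of the stable module category. By Lau's calculation of the spectrum \cite{Lau}, the theorem also applies to the ind-completion of the perfect complexes on $[\Spec A/G]$, where $G$ is a finite group scheme over a field acting on a finitely generated commutative algebra $A$.
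\end{rem}

\section{Monochromatic layers}

Fix a prime $p$. Let $S$ be the $p$-local sphere and $\hS$ its $p$-completion. Write $L_j$ for $E(j)$-localization, so that $L_0$ is rationalization, and put $L_{-1}=0$. Let $M_jX$ be the fiber of $L_jX\to L_{j-1}X$. The spectrum of the $E(n)$-local category is a chain of points $0,\dots,n$, with $\gen(j)=\{0,\dots,j\}$ and $g_j=M_jS$. The internal Hom is the function spectrum $F(-,-)$.

We use the following standard facts \cite{HS}. For any spectrum $X$,
\begin{equation}\label{eq:orth}
F(M_iS,L_jX)=0\ \text{ if } j<i,\qquad F(M_iS,L_{K(j)}X)=0\ \text{ if } j>i,
\end{equation}
and $F(M_iS,L_iX)\simeq L_{K(i)}X$, where $L_{K(0)}=L_0$. The cofiber of $S\to\hS$ is a rational spectrum concentrated in degree zero. It is therefore also the cofiber of $L_jS\to L_j\hS$, and $M_jS\simeq M_j\hS$ for $j\ge1$. For $j\ge1$ let
\[
T_j=L_{j-1}L_{K(j)}\hS .
\]
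By the chromatic fracture square, the maps $L_j\hS\to L_{K(j)}\hS$ and $L_{j-1}\hS\to T_j$ have the same cofiber. Finally, $\pi_*L_{K(i)}\hS\otimes\bQ$ is a nonzero ring that vanishes in positive degrees. In fact it is an exterior algebra over $\bQ_p$ on generators of degrees $-1,-3,\dots,1-2i$ \cite{BSSW}.

For a nonempty subset $I\subseteq\{1,\dots,j\}$, let
\[
w(I)=\sum_{a\in I}(2a-1),\qquad C_I=\Sigma^{-w(I)}L_{j-\max I}\hS.
\]
Hopkins' splitting conjecture \cite{Hov} predicted that $T_j$ is the wedge of $L_{j-1}\hS$ and the spectra $C_I$. What we use is the following weaker statement.

\begin{thm}\label{thm:filt} \cite{OA1}
Suppose that $j\ge1$ and $p>j+1$. There is a sequence of spectra
\[
0=X_0\longrightarrow X_1\longrightarrow\cdots\longrightarrow X_{2^j}=T_j
\]
such that $X_1\to T_j$ is the canonical map $L_{j-1}\hS\to T_j$, and the cofibers $X_r/X_{r-1}$ for $r\ge2$ are the spectra $C_I$, in some order.
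\end{thm}

We first show that the cofiber $C_{\{1\}}=\Sigma^{-1}L_{j-1}\hS$ can be lifted, up to a power of $p$ and completion.

\begin{lemma}\label{lem:zeta}
In Theorem \ref{thm:filt}, let $r$ be the index with $X_r/X_{r-1}=C_{\{1\}}$. There is a map $\Sigma^{-1}L_{j-1}S\to X_r$ whose composite with $X_r\to C_{\{1\}}$ is a power of $p$ times the map induced by $S\to\hS$.
\end{lemma}

\begin{proof}
The rational homotopy of $C_I$ is concentrated in degree $-w(I)$, and that of $X_1$ in degree zero. Since $2$ is not a sum of distinct odd positive integers, $\pi_{-2}X_{r-1}$ is a torsion group. So the unit in $\pi_{-1}C_{\{1\}}=\pi_0L_{j-1}\hS$ lifts to $\pi_{-1}X_r$ after multiplication by a power of $p$. The spectrum $X_r$ is $E(j-1)$-local, and hence the lift extends over $\Sigma^{-1}L_{j-1}S$. The composite is as stated, because a map from $L_{j-1}S$ to an $E(j-1)$-local spectrum is determined by its restriction to $S$.
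\end{proof}

For the rest of the argument fix $i\ge0$, and define
\[
h_m(X)=\pi_mF(M_iS,X)\otimes\bQ .
\]
These functors take cofiber sequences to long exact sequences.

\begin{prop}\label{prop:top}
Suppose that $j=i+d$ with $d\ge0$, and that $p>j+1$. Then
\begin{enumerate}
\item $h_m(L_j\hS)=0$ for $m>-2d$, and
\item the map $h_{-2d}(L_jS)\to h_{-2d}(L_j\hS)$ is not zero.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $d$. For $d=0$ we have $h_*(L_i\hS)=\pi_*L_{K(i)}\hS\otimes\bQ$. This vanishes in positive degrees, and its unit comes from $h_0(L_iS)$.

Let $d\ge1$. The fracture square gives a cofiber sequence
\[
L_j\hS\longrightarrow L_{K(j)}\hS\longrightarrow T_j/X_1 .
\]
By \eqref{eq:orth}, $h_*$ vanishes on the middle term. So
\begin{equation}\label{eq:shift}
h_m(L_j\hS)\cong h_{m+1}(T_j/X_1).
\end{equation}
Consider a cofiber $C_I$, and let $a=\max I$. If $a>d$, then $h_*(C_I)=0$ by \eqref{eq:orth}. If $a\le d$, then by induction $h_m(C_I)=0$ whenever $m+w(I)>-2(d-a)$. Because $w(I)\ge2a-1$, we conclude in both cases that
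\begin{equation}\label{eq:bound}
h_m(C_I)=0\qquad\text{for } m>1-2d .
\end{equation}
The spectrum $T_j/X_1$ is filtered by the $C_I$. So (1) follows from \eqref{eq:shift} and \eqref{eq:bound}.

Now take $r$ as in Lemma \ref{lem:zeta}. By (2) for $d-1$, the composite
\[
\Sigma^{-1}L_{j-1}S\longrightarrow X_r/X_1\longrightarrow \Sigma^{-1}L_{j-1}\hS
\]
is not zero on $h_{1-2d}$. Hence $h_{1-2d}(X_r/X_1)\ne0$. In the exact sequence
\[
h_{2-2d}(T_j/X_r)\longrightarrow h_{1-2d}(X_r/X_1)\longrightarrow h_{1-2d}(T_j/X_1),
\]
the first group is zero by \eqref{eq:bound}. Thus the last group is not zero, and $h_{-2d}(L_j\hS)\ne0$ by \eqref{eq:shift}.

Finally, let $C$ be the cofiber of $L_jS\to L_j\hS$. If $i\ge1$ then $h_*(C)=0$, while if $i=0$ then $h_*(C)=\pi_*C$ is concentrated in degree zero. So the map in (2) is surjective, and this completes the induction.
\end{proof}

The main theorem follows by comparing two consecutive heights.

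\begin{thm}\label{thm:layers}
Suppose that $0\le i<j$ and $p>j+1$. Then $\pi_mF(M_iS,M_jS)\otimes\bQ$ is zero for $m>1-2(j-i)$ and is not zero for $m=1-2(j-i)$.

Consequently, if $p>n+1$, then in the $E(n)$-local category
\[
\Cosupp(M_jS)=\{0,\dots,j\}\qquad\text{for all } 0\le j\le n .
\]
Moreover, $\Cosupp(L_nS)=\{0,\dots,n\}$.
\end{thm}

\begin{proof}
Let $d=j-i$. Since $M_jS\simeq M_j\hS$, there is an exact sequence
\[
h_{m+1}(L_j\hS)\longrightarrow h_{m+1}(L_{j-1}\hS)\longrightarrow h_m(M_jS)\longrightarrow h_m(L_j\hS).
\]
For $m\ge1-2d$ the outer groups vanish by Proposition \ref{prop:top}, so the middle map is an isomorphism. The same proposition, applied to $j-1$, shows that $h_{m+1}(L_{j-1}\hS)$ is zero for $m>1-2d$ and is not zero for $m=1-2d$. This proves the first statement.

In particular, every $i<j$ is in $\Cosupp(M_jS)$. So is $j$, because of the identity map, and no larger height occurs. The last statement follows from part (2) of Proposition \ref{prop:top}, with $j=n$.
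\end{proof}

For $n\ge1$, let $I_n$ be the Gross--Hopkins dual of the sphere, that is, the Brown--Comenetz dual of $M_nS$. It is invertible in the $K(n)$-local category \cite{HS}. This does not determine its homology at lower heights, since at height one there are already invertible objects that are rationally trivial.

\begin{cor}
Let $n\ge1$ and $0\le i\le n$. At any prime, $K(i)_*I_n\ne0$ if and only if $F(M_iS,M_nS)\ne0$. If $p>n+1$, then $I_n$ has the same Bousfield class as $E(n)$.
\end{cor}

\begin{proof}
The $E(n)$-local category satisfies the countability hypothesis of Theorem \ref{thm:dual} \cite[Section 6]{HS}. The groups $\pi_0(Z\otimes M_nS)$ are torsion, so their characters take values in $\bQ/\bZ$, and $(M_nS)^*\simeq I_n$. Thus $\Supp(I_n)=\Cosupp(M_nS)$. This is the first statement, because $M_iS\otimes X\ne0$ if and only if $K(i)_*X\ne0$.

If $p>n+1$, then by Theorem \ref{thm:layers} each $K(i)\otimes I_n$ with $i\le n$ is a nonzero wedge of suspensions of $K(i)$. So an $I_n$-acyclic spectrum is $E(n)$-acyclic. The converse holds because $I_n\simeq L_nS\otimes I_n$.
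\end{proof}

\begin{rem}
The condition on $p$ enters only through Theorem \ref{thm:filt}. Together with \cite{Zhu}, our result gives \eqref{eq:main} at the point of height $j$ whenever $j\le2$ or $p>j+1$.
\end{rem}

\section{Categories with smaller cosupports}

Some hypothesis on $\CT$ is needed for \eqref{eq:main}. We first record what remains true in general. It extends the two point case in \cite[Example 8.16]{BCHS}. Call $y$ an immediate generalization of $x$ if $y\ne x$ and $\overline{\{y\}}\cap\gen(x)=\{x,y\}$.

\begin{prop}\label{prop:immediate}
Suppose that $\Spc(\CT^c)$ is noetherian. Then $\Cosupp(g_x)$ contains $x$ and all of its immediate generalizations.
\end{prop}

\begin{proof}
The identity map accounts for $x$. After localizing, we may assume that the spectrum is $\gen(x)$. Then $g_x=e_{\{x\}}$, and for an immediate generalization $y$ there is a compact object $c$ with support $\{x,y\}$. We have a triangle
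\[
g_x\otimes c\longrightarrow c\longrightarrow g_y\otimes c\longrightarrow\Sigma g_x\otimes c .
\]
Its last map is adjoint to a map $c\otimes c^\vee\to\Sigma[g_y,g_x]$. If $[g_y,g_x]=0$, then $g_y\otimes c$ is a summand of $c$, and so it is compact. This is impossible, since its support $\{y\}$ is not closed.
\end{proof}

The bound cannot be improved, however long the chains in the spectrum are.

\begin{exm}
Let $\CT$ be the derived category of a valuation domain $A$ whose prime ideals are $0=\fp_0\subset\fp_1\subset\dots\subset\fp_n$. For $j\ge1$ the idempotent $g_{\fp_j}$ is a shift of the module $A_{\fp_{j-1}}/A_{\fp_j}$. This module is annihilated by $\fp_{j-1}$, because $\fp_{j-1}A_{\fp_{j-1}}=\fp_{j-1}$. If $i\le j-2$, then an element of $\fp_{j-1}\setminus\fp_i$ acts invertibly on $g_{\fp_i}$ and as zero on $g_{\fp_j}$. Hence $\Cosupp(g_{\fp_j})=\{\fp_{j-1},\fp_j\}$.
\end{exm}

The same thing happens in one of the standard stratified categories.

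\begin{exm}
Let $G$ be cyclic of order $p$. Let $\CT$ be the category of derived Mackey functors, that is, of modules over the inflation of $H\bZ$ in genuine $G$-spectra. It is stratified \cite{BHS}. By \cite{PSW}, its spectrum consists of two copies of $\Spec\bZ$, indexed by the subgroups $1$ and $G$, and $(1,p)$ is in the closure of $(G,p)$. Thus $y=(G,0)$ is a generalization of $x=(1,p)$.

Let $\lambda$ be a faithful complex character of $G$, and let $a:\one\to S^\lambda\otimes\one$ be its Euler class. The geometric fixed points of $a$ are the identity of $H\bZ$. So $y$ is not in the support of the cone of $pa$, and $pa\otimes g_y$ is an isomorphism. On the other hand, the Thom isomorphism gives
\[
\Hom(EG_+\otimes\one,\ EG_+\otimes S^\lambda\otimes\one)\cong H^2(G,\bZ)\cong\bZ/p .
\]
Since $g_x\cong EG_+\otimes g_x$, we have $pa\otimes g_x=0$. The object $S^\lambda$ is invertible, so the map $pa\otimes[g_y,g_x]$ can be computed in either variable. It is then both invertible and zero. Therefore $y\notin\Cosupp(g_x)$, and \eqref{eq:main} fails.
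\end{exm}

\begin{thebibliography}{99}

\bibitem{Bal} P. Balmer, \emph{Spectra, spectra, spectra -- tensor triangular spectra versus Zariski spectra of endomorphism rings}, Algebr. Geom. Topol. \textbf{10} (2010), 1521--1563.

\bibitem{BF} P. Balmer and G. Favi, \emph{Generalized tensor idempotents and the telescope conjecture}, Proc. Lond. Math. Soc. \textbf{102} (2011), 1161--1185.

\bibitem{BCHS} T. Barthel, N. Castellana, D. Heard and B. Sanders, \emph{Cosupport in tensor triangular geometry}, arXiv:2303.13480.

\bibitem{BHS} T. Barthel, D. Heard and B. Sanders, \emph{Stratification in tensor triangular geometry with applications to spectral Mackey functors}, Camb. J. Math. \textbf{11} (2023), 829--915.

\bibitem{BSSW} T. Barthel, T. Schlank, N. Stapleton and J. Weinstein, \emph{On the rationalization of the $K(n)$-local sphere}, arXiv:2402.00960.

\bibitem{BIK1} D. Benson, S. Iyengar and H. Krause, \emph{Local cohomology and support for triangulated categories}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008).

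\bibitem{BIK2} D. Benson, S. Iyengar and H. Krause, \emph{Colocalizing subcategories and cosupport}, J. Reine Angew. Math. \textbf{673} (2012), 161--207.

\bibitem{BS} M. Brodmann and R. Sharp, \emph{Local Cohomology}, second edition, Cambridge University Press, 2013.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, revised edition, Cambridge University Press, 1998.

\bibitem{Gray} B. Gray, \emph{Spaces of the same $n$-type, for all $n$}, Topology \textbf{5} (1966), 241--243.

\bibitem{Hov} M. Hovey, \emph{Bousfield localization functors and Hopkins' chromatic splitting conjecture}, Contemp. Math. \textbf{181} (1995), 225--250.

\bibitem{HPS} M. Hovey, J. Palmieri and N. Strickland, \emph{Axiomatic stable homotopy theory}, Mem. Amer. Math. Soc. \textbf{128} (1997), no. 610.

\bibitem{HS} M. Hovey and N. Strickland, \emph{Morava $K$-theories and localisation}, Mem. Amer. Math. Soc. \textbf{139} (1999), no. 666.

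\bibitem{HNS} M. Hrbek, T. Nakamura and J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Tilting complexes and codimension functions over commutative noetherian rings}, Nagoya Math. J. \textbf{255} (2024).

\bibitem{Jen} C. U. Jensen, \emph{Les foncteurs d\'eriv\'es de $\varprojlim$ et leurs applications en th\'eorie des modules}, Lecture Notes in Math. \textbf{254}, Springer, 1972.

\bibitem{Lau} E. Lau, \emph{Perfect complexes on finite flat affine groupoids}, arXiv:2602.19269.

\bibitem{OA1} OpenAI, \emph{Filtered chromatic splitting at generic primes}, preprint, September 2026, github.com/openai/math.

\bibitem{OA2} OpenAI, \emph{A rational obstruction to strong chromatic splitting at height three}, preprint, September 2026, github.com/openai/math.

\bibitem{PSW} I. Patchkoria, B. Sanders and C. Wimmer, \emph{The spectrum of derived Mackey functors}, Trans. Amer. Math. Soc. \textbf{375} (2022), 4057--4105.

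\bibitem{Zhu} L. Zhu, \emph{A note on the cosupport of Balmer--Favi idempotents}, arXiv:2611.19221.

\end{thebibliography}

\end{document}
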